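\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{\bar{d}}

\begin{document}

\title[A short proof of the $p$-adic Kawai theorem]{A short proof of the symplectic comparison theorem for $p$-adic Teichm\"{u}ller uniformization}
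\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki's canonical indigenous bundle identifies, over the ordinary nilpotent locus, the cotangent bundle of the moduli of $p$-adic curves with the moduli of indigenous bundles. A theorem of Y. Wakabayashi states that, for $p>3$, Goldman's symplectic form corresponds to the canonical form of the cotangent bundle. We give an elementary proof which works for every odd prime. The main point is local on the curve. Pull-back by a Frobenius lifting makes a curvature form divisible by $p^2$, and renormalization loses only one factor of $p$. Hence the canonical connection extends locally, in the directions of the moduli, to a connection which is flat modulo any given power of $p$. This forces the canonical section to be Lagrangian.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the main theorem of Y. Wakabayashi's article \cite{Wak}, which compares two symplectic structures arising in the $p$-adic Teichm\"{u}ller theory of S. Mochizuki \cite{Mzk}.

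The model for that theorem is complex analytic. Projective structures on a closed surface of genus $g>1$ form a torsor under the cotangent bundle of Teichm\"{u}ller space, and this torsor carries Goldman's symplectic form \cite{Go}. S. Kawai \cite{Ka} showed that the trivialization given by a Bers section takes Goldman's form to a constant multiple of the canonical form of the cotangent bundle. Other sections were treated by P. Ar\'{e}s-Gastesi and I. Biswas \cite{AGB} and by B. Loustau \cite{Lo}, who also gave a second proof of Kawai's theorem.

Now let $p$ be an odd prime. Let $\mcM$ be the $p$-adic formal moduli stack of curves of genus $g$, and $\mcS$ that of curves equipped with an indigenous bundle (the algebraic form of a projective structure). Then $\mcS$ is a torsor under $T^\vee\mcM$. We write $\omega^{\mr{PGL}}$ for Goldman's form on $\mcS$, and $\omega^{\mr{Liou}}$ for the differential of the Liouville form on $T^\vee\mcM$. The moduli of ordinary nilpotent indigenous bundles in characteristic $p$ lifts to a formal stack $\mcN$ \'{e}tale over $\mcM$. Over $\mcN$, Mochizuki constructed a canonical Frobenius invariant indigenous bundle. Its classifying morphism $\sigma:\mcN\to\mcS$ trivializes the torsor:
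\[
\theta: T^\vee\mcN=T^\vee\mcM\times_\mcM\mcN\xrightarrow{\ \sim\ }\mcS\times_\mcM\mcN .
\]

\begin{intthm}[= Theorem \ref{main}]
For every odd prime $p$,
\[
\theta^*(\omega^{\mr{PGL}}|_\mcN)=\omega^{\mr{Liou}}|_\mcN .
\]
In particular, the image of $\sigma$ is Lagrangian for $\omega^{\mr{PGL}}$.
\end{intthm}

For $p>3$ this is \cite[Theorem A]{Wak}. The argument there constructs an $F$-crystal structure on the cohomology of the adjoint bundle, and identifies its slope decomposition by deforming crystals of torsors. It then reduces the problem to characteristic $p$, where it is settled by means of $p$-curvature and FL-bundles. None of these steps is needed here.

Our proof consists of two computations. The first shows that $\sigma^*\omega^{\mr{PGL}}=0$ (Proposition \ref{isotropic}). The connection of an indigenous bundle differentiates only along the curve. On an affine chart, extend it arbitrarily in the directions of the base. Frobenius invariance turns this extension into another one, whose curvature is divisible by one more power of $p$. We can therefore make the curvature divisible by $p^n$ for any $n$. Each term in the \v{C}ech formula for Goldman's form contains such a curvature as a factor, so the form vanishes. The extensions and Frobenius liftings on different charts never have to be compared. The second computation shows that translating a family of indigenous bundles by a $1$-form $\lambda$ adds $d\lambda$ to Goldman's form (Proposition \ref{translation}). Taking $\lambda$ to be the Liouville form gives the theorem. From $p$-adic Teichm\"{u}ller theory we use only the existence theorem which defines $\sigma$.

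Several ingredients have earlier sources. The division into these two steps, and the observation that \v{C}ech classes without $1$-form components pair to zero, are taken from \cite[\S\,3.2]{Wak}, where the observation is used modulo $p$. The translation formula is known: over $\mathbb{C}$ it follows from Kawai's theorem, and \cite{Wak} obtains it by reference to the study of dormant indigenous bundles in \cite{WakD} (see \cite{Ko} for a related structure on moduli of parabolic connections). We include a direct proof. A two-chart formula for Goldman's form over $\mathbb{C}$ appears in \cite{Bi}. Iterating a Frobenius lifting to gain powers of $p$ is a classical device in Dwork's theory (cf.\ \cite{Katz}). Our contribution is to apply it to the curvature of local extensions of the connection (Lemma \ref{key}).

\section{Symplectic structures and indigenous bundles}

This section recalls the definitions and writes them out on a covering by two charts. We fix an odd prime $p$ and an integer $g>1$. Formal schemes are $p$-adic, and differential forms are $p$-adically continuous.

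Throughout, $S=\mr{Spf}(R)$ is an affine formal scheme smooth over $\mbZ_p$, and $f:X\to S$ is a proper smooth curve of genus $g$ with geometrically connected fibers. For $U\subseteq X$ open, $\Omega^k_U$ denotes the sheaf of $k$-forms relative to $\mbZ_p$. It is locally free, hence has no $p$-torsion. We write $d$ for the differential relative to $\mbZ_p$, and $\rd$ for the one relative to $S$. A dot denotes contraction with a section of $\mcT_{X/S}$.

\subsection{The cotangent bundle of the moduli of curves}\label{cotangent}

Suppose that $X=U_0\cup U_1$ with $U_0,U_1$ affine open, and put $U_{01}=U_0\cap U_1$. The trace isomorphism $H^1(X,\Omega_{X/S})\cong R$ of Serre duality is an $R$-linear surjection
\[
\int:\Gamma(U_{01},\Omega_{X/S})\longrightarrow R
\]
with kernel $\Gamma(U_0,\Omega_{X/S})+\Gamma(U_1,\Omega_{X/S})$. It vanishes on exact forms. For a unit $z$ on $U_{01}$, the element $\int \rd z/z$ is, up to sign, the degree of the line bundle with transition function $z$.

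Given a vector field $v$ on $S$, choose lifts $v_i$ to $U_i$. The Kodaira--Spencer class of $v$ is represented by
\[
v_{01}:=v_1-v_0\in\Gamma(U_{01},\mcT_{X/S}).
\]
A quadratic differential $q\in\Gamma(X,\Omega_{X/S}^{\otimes2})$ thus defines a $1$-form $\lambda_q$ on $S$ by
\begin{equation}\label{lambda}
\lambda_q(v)=\int q\cdot v_{01}.
\end{equation}
When $S$ is \'{e}tale over $\mcM$, the map $q\mapsto\lambda_q$ is the usual identification of quadratic differentials with cotangent vectors. The Liouville form is the tautological $1$-form on $T^\vee\mcM$, and $\omega^{\mr{Liou}}$ is its differential.

\subsection{Indigenous bundles}\label{indigenous}

As $p$ is odd, the Lie algebra of $\mr{PGL}_2$ is $\slt$, and the form $\kappa(M,M')=\mr{tr}(MM')$ is nondegenerate on it. For a torsor $\mcE$ on $X$, let $\wt{\mcT}_{\mcE}$ be the sheaf on $X$ of invariant vector fields on $\mcE$. It contains the sheaf $\wt{\mcT}_{\mcE/S}$ of those relative to $S$, and the adjoint bundle $\Ad(\mcE)$. An $S$-connection is an $\mcO_X$-linear splitting $u\mapsto\nabla_u$ of $\wt{\mcT}_{\mcE/S}\to\mcT_{X/S}$. It preserves brackets, since $X/S$ is a curve, and it induces the connection $(\nabla a)(u)=[\nabla_u,a]$ on $\Ad(\mcE)$.

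In a trivialization of a $\mr{PGL}_2$-torsor $\mcE$, the sections of $\wt{\mcT}_\mcE$ are the operators $u+M$, where $u$ is a vector field and $M$ is a traceless matrix of functions. Then $\nabla_u=u+A(u)$ for a section $A$ of $\slt\otimes\Omega_{X/S}$, called the connection matrix.

Let $B\subseteq\mr{PGL}_2$ be the upper triangular subgroup. An \textbf{indigenous bundle} is a $\mr{PGL}_2$-torsor with an $S$-connection $(\mcE,\nabla)$ which has a $B$-reduction $\mcE_B$ such that $\nabla$ induces an isomorphism $\mcT_{X/S}\cong\wt{\mcT}_{\mcE/S}/\wt{\mcT}_{\mcE_B/S}$. This reduction is unique and is called the Hodge reduction. Define
\[
\zeta^\flat:\Ad(\mcE)\longrightarrow\wt{\mcT}_{\mcE/S}/\wt{\mcT}_{\mcE_B/S}\cong\mcT_{X/S},
\]
and let $\zeta^\sharp:\Omega_{X/S}\to\Ad(\mcE)$ be its transpose:
\begin{equation}\label{transpose}
\kappa(\zeta^\sharp\alpha,M)=\alpha\cdot\zeta^\flat M.
\end{equation}
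We keep the same symbols after tensoring with $\Omega_{X/S}$. A quadratic differential $q$ acts on indigenous bundles by $\nabla\mapsto\nabla+\zeta^\sharp q$. This action makes $\mcS$ a torsor under $T^\vee\mcM$ (cf.\ \cite[Chap.\,I, Corollary 2.9]{Mzk}).

\begin{lemma}\label{charts}
Let $(\mcE,\nabla)$ be an indigenous bundle. Zariski locally on $S$, there are an affine open covering $X=U_0\cup U_1$, functions $t_i$ on $U_i$ such that $\rd t_i$ generates $\Omega_{U_i/S}$, and trivializations of $\mcE_B|_{U_i}$ in which the connection matrices have the shape
\[
A_i=\begin{pmatrix} * & * \\ 1 & * \end{pmatrix}\rd t_i .
\]
\end{lemma}

\begin{proof}
Let $s\in S$ be a closed point and $Z$ a finite set of closed points of $X_s$. Since $X\otimes\mbF_p$ is projective over $R/p$, the set $Z$ has arbitrarily small affine neighborhoods. On one of them, choose a function $t$ inducing a uniformizer of $X_s$ at each point of $Z$. The residue fields are perfect, so $\rd t$ generates $\Omega_{X/S}$ near $Z$. Doing this for a single point gives $(U_0,t_0)$, and doing it for $X_s\setminus U_0$ gives $(U_1,t_1)$. By properness, these charts cover $X$ once $S$ is shrunk around $s$.

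In a local trivialization of $\mcE_B$, the lower left entry of the connection matrix generates $\Omega_{X/S}$. Changing the trivialization by $\left(\begin{smallmatrix}x&y\\0&1\end{smallmatrix}\right)$ multiplies that entry by $x$. So the trivializations of the required kind form an $\mcO_{U_i}$-torsor, which has a section because $U_i$ is affine.
\end{proof}

We call such data \textbf{standard charts}. In them,
\begin{equation}\label{zeta}
\zeta^\flat M=M_{21}\frac{\partial}{\partial t_i},\qquad
\zeta^\sharp(\rd t_i)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\text{so that}\quad\zeta^\flat\zeta^\sharp=0 .
\end{equation}

\subsection{Goldman's form}\label{goldman}

Let $(\mcE,\nabla)$ be an indigenous bundle on $X=U_0\cup U_1$. The de Rham cohomology $H^1_{\mr{dR}}(X/S,\Ad(\mcE))$ consists of the triples $(a,b_0,b_1)$ with
\[
a\in\Gamma(U_{01},\Ad(\mcE)),\qquad b_i\in\Gamma(U_i,\Omega_{X/S}\otimes\Ad(\mcE)),\qquad\nabla a=b_1-b_0,
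\]
modulo the coboundaries $(c_1-c_0,\nabla c_0,\nabla c_1)$, where $c_i\in\Gamma(U_i,\Ad(\mcE))$. The cup product, followed by $\kappa$ and the trace, is the alternating pairing
\begin{equation}\label{cup}
\bigl((a,b_0,b_1),(a',b'_0,b'_1)\bigr)\longmapsto\int\bigl(\kappa(b_0,a')-\kappa(a,b'_1)\bigr).
\end{equation}

A vector field $v$ on $S$ has a deformation class in this cohomology. Choose any lifts $\wt v_i\in\Gamma(U_i,\wt{\mcT}_\mcE)$ of $v$, let $v_i$ be the vector fields they induce on $U_i$, and put
\begin{equation}\label{class}
a(v)=\wt v_0-\wt v_1+\nabla_{v_{01}},\qquad
b_i(v)(u)=[\wt v_i,\nabla_u]-\nabla_{[v_i,u]}\quad(u\in\mcT_{U_i/S}).
\end{equation}
The lift $\wt v_i$ trivializes the first order deformation of $(U_i,\mcE|_{U_i})$ along $v$, and $b_i(v)$ is the variation of the connection in this trivialization. The section $a(v)$ is the vertical part, with respect to $\nabla$, of the gluing datum $\wt v_0-\wt v_1$. Expanding $[\nabla_u,a(v)]$ gives $\nabla a(v)=b_1(v)-b_0(v)$.

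The class does not depend on the lifts. Indeed, any other lifts have the form $\wt v_i+\nabla_{u_i}-c_i$, with $u_i$ a section of $\mcT_{U_i/S}$ and $c_i$ a section of $\Ad(\mcE)$. The terms $\nabla_{u_i}$ cancel in \eqref{class}, and the terms $-c_i$ add the coboundary $(c_1-c_0,\nabla c_0,\nabla c_1)$.

Deformation classes give the standard identification of the tangent bundle of $\mcS$ with the first de Rham cohomology of the adjoint bundle. By definition, $\omega^{\mr{PGL}}$ corresponds to \eqref{cup} under this identification. Thus its pull-back $\omega_\nabla$ by the morphism $S\to\mcS$ classifying $(X,\mcE,\nabla)$ is
\begin{equation}\label{omega}
\omega_\nabla(v,w)=\int\bigl(\kappa(b_0(v),a(w))-\kappa(a(v),b_1(w))\bigr).
\end{equation}

\begin{rema}
This is the definition of \cite[\S\S\,1.4--1.5 and 4.5--4.6]{Wak}, written for two charts. The cup product and the Kodaira--Spencer map involve sign conventions. With ours, the class $(0,\zeta^\sharp q,\zeta^\sharp q)$ of translation by $q$, paired in this order with the class of $v$, gives $\lambda_q(v)$. This agrees with the normalization in \cite[\S\,1.5]{Wak}.
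\end{rema}

\subsection{Statement of the main theorem}

An indigenous bundle in characteristic $p$ is called nilpotent if its $p$-curvature has square zero as a traceless matrix. For the notion of ordinariness we refer to \cite[Chap.\,II, Definition 3.1]{Mzk}. It enters only through the following theorem, in which $\mbF^*$ is the renormalized Frobenius pull-back recalled in \S\,\ref{renormalized}.

\begin{thm}[{Mochizuki \cite[Chap.\,II, Corollary 3.8; Chap.\,III, Theorem 2.8]{Mzk}}]\label{mochizuki}
The stack of curves of genus $g$ in characteristic $p$ equipped with an ordinary nilpotent indigenous bundle is \'{e}tale over $\mcM\otimes\mbF_p$. Let $\mcN\to\mcM$ be its \'{e}tale lifting. Up to isomorphism, there is a unique pair consisting of a Frobenius lifting $\Phi_\mcN$ on $\mcN$ and an indigenous bundle $(\mcE_\mcN,\nabla_\mcN)$ on the universal curve over $\mcN$, lifting the tautological one, such that
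\[
\mbF^*\Phi_\mcN^*(\mcE_\mcN,\nabla_\mcN)\cong(\mcE_\mcN,\nabla_\mcN).
\]
\end{thm}

Let $\sigma:\mcN\to\mcS$ classify $(\mcE_\mcN,\nabla_\mcN)$, and let $\theta:T^\vee\mcN\to\mcS\times_\mcM\mcN$ be the isomorphism $q\mapsto(\mcE_\mcN,\nabla_\mcN+\zeta^\sharp q)$. The symbol $|_\mcN$ denotes base change along $\mcN\to\mcM$.

\begin{thm}[= Theorem A]\label{main}
We have $\theta^*(\omega^{\mr{PGL}}|_\mcN)=\omega^{\mr{Liou}}|_\mcN$, and the image of $\sigma$ is Lagrangian for $\omega^{\mr{PGL}}$.
\end{thm}

\section{Curvature of Frobenius invariant indigenous bundles}

In this section we show that Goldman's form vanishes on any Frobenius invariant family. Let $\Phi$ be a Frobenius lifting on $S$, and let $(\mcE,\nabla)$ be an indigenous bundle on $X/S$ whose reduction modulo $p$ is nilpotent.

\subsection{Renormalized Frobenius pull-back in a chart}\label{renormalized}

The flat torsor $\mbF^*\Phi^*(\mcE,\nabla)$ is defined as follows (cf.\ \cite[Chap.\,III, Definition 2.4]{Mzk}; \cite[\S\,2.1]{Wak}). Locally on $X$, write $(\mcE,\nabla)$ as the projectivization of a flat bundle $\mcV$ of rank $2$ with trivial determinant. Let $\mcL\subseteq\mcV$ be the line subbundle given by the Hodge reduction. Regard the base change $\Phi^*\mcV$ as a crystal, and pull it back by the relative Frobenius of $X\otimes\mbF_p$. Then take the subsheaf of sections which lie, modulo $p$, in the pull-back of $\mcL$, and projectivize it.

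Let $U$ be a standard chart with connection matrix $A$. On $U$ we may take $\mcV=\mcO_Ue_1\oplus\mcO_Ue_2$ with the connection $\rd+A$, and $\mcL=\mcO_Ue_1$. Since $U$ is affine and smooth over $S$, it has a Frobenius lifting $\phi:U\to U$ with $f\circ\phi=\Phi\circ f$. The pull-back of a crystal is computed by any lifting of the morphism, so here it is $\phi^*\mcV$ with the connection $\rd+\phi^*A$. The subsheaf in question has the basis $\phi^*e_1$, $p\,\phi^*e_2$. Hence $\mbF^*\Phi^*(\mcE,\nabla)|_U$ is the trivial torsor with connection matrix
\[
h^{-1}(\phi^*A)h,\qquad h=\begin{pmatrix}1&0\\0&p\end{pmatrix}.
\]

We call $(\mcE,\nabla)$ \textbf{Frobenius invariant} if it is isomorphic to $\mbF^*\Phi^*(\mcE,\nabla)$. In that case there is $\gamma\in\mr{PGL}_2(U)$ with
\begin{equation}\label{invariance}
A=\gamma^{-1}h^{-1}(\phi^*A)h\gamma+\gamma^{-1}\rd\gamma ,
\end{equation}
where the last term takes values in $\mr{Lie}(\mr{PGL}_2)=\slt$.

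\subsection{Extensions with small curvature}

An \textbf{extension} of $A$ is a matrix $\wt A\in\slt\otimes\Gamma(U,\Omega^1_U)$ which maps to $A$ under $\Omega^1_U\to\Omega_{U/S}$. Its curvature is
\[
K(\wt A)=d\wt A+\wt A\wedge\wt A\in\slt\otimes\Gamma(U,\Omega^2_U).
\]

\begin{lemma}\label{key}
If $(\mcE,\nabla)$ is Frobenius invariant, then for every $n\geq0$ the matrix $A$ has an extension whose curvature is divisible by $p^n$.
\end{lemma}

\begin{proof}
Extensions exist because $U$ is affine, which settles the case $n=0$. Suppose that $K(\wt A)$ is divisible by $p^n$, and put
\[
\wt A'=\gamma^{-1}h^{-1}(\phi^*\wt A)h\gamma+\gamma^{-1}d\gamma .
\]
Since $\phi$ lifts the absolute Frobenius, $\phi^*$ maps $\Omega^1_U$ into $p\,\Omega^1_U$, and hence $\Omega^2_U$ into $p^2\Omega^2_U$. Conjugation by $h$ multiplies each matrix entry by $1$, $p$ or $p^{-1}$. Therefore $\wt A'$ has no denominators. It is an extension of $A$ by \eqref{invariance} and the relation $f\circ\phi=\Phi\circ f$. Curvature commutes with pull-back and is conjugated by gauge transformations. As $h$ is constant, we get
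\[
K(\wt A')=\gamma^{-1}h^{-1}\bigl(\phi^*K(\wt A)\bigr)h\gamma .
\]
This is divisible by $p^{n+2-1}=p^{n+1}$.
\end{proof}

\begin{prop}\label{isotropic}
If $(\mcE,\nabla)$ is Frobenius invariant, then $\omega_\nabla=0$.
\end{prop}

\begin{proof}
The assertion is Zariski local on $S$, and $\Phi$ preserves every open subset. So we may choose standard charts. Fix $n$. For $i=0,1$, Lemma \ref{key} gives an extension $\wt A_i$ of $A_i$ with curvature divisible by $p^n$. For a vector field $v$ on $S$, choose lifts $v_i$ to $U_i$ and take $\wt v_i=v_i+\wt A_i(v_i)$ in \eqref{class}. Then
\begin{align*}
b_i(v)(u)&=\bigl[v_i+\wt A_i(v_i),\,u+\wt A_i(u)\bigr]-[v_i,u]-\wt A_i([v_i,u])\\
&=K(\wt A_i)(v_i,u).
\end{align*}
Thus $b_0(v)$ and $b_1(w)$ are divisible by $p^n$ for all $v$ and $w$. By \eqref{omega}, $\omega_\nabla(v,w)\in p^nR$. Since $\omega_\nabla(v,w)$ is independent of the lifts and $\bigcap_np^nR=0$, it vanishes.
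\end{proof}

\section{Proof of the main theorem}

It remains to compute the effect of a translation on Goldman's form. Frobenius plays no part in this computation.

\subsection{Translation by a quadratic differential}

Let $(\mcE,\nabla)$ be any indigenous bundle on $X/S$, equipped with standard charts. For a vector field $v$ on $S$, we now let $v_i$ be the unique lift to $U_i$ with $v_i(t_i)=0$. Because $v_i$ lifts a vector field on $S$, the Lie derivative $L_{v_i}$ acts on $\mcT_{U_i/S}$ and on the tensor powers of $\Omega_{U_i/S}$. We first recall why one may differentiate under the trace.

\begin{lemma}\label{trace}
For $\alpha\in\Gamma(U_{01},\Omega_{X/S})$ and $i=0,1$, we have $\int L_{v_i}\alpha=v\bigl(\int\alpha\bigr)$.
\end{lemma}

\begin{proof}
The form $L_{v_1}\alpha-L_{v_0}\alpha=\rd(\alpha\cdot v_{01})$ is exact, so $e(\alpha):=\int L_{v_i}\alpha-v(\int\alpha)$ does not depend on $i$. The map $e$ is $R$-linear and kills the forms which extend to $U_0$ or to $U_1$. Hence $e=c\int$ for some $c\in R$. Take $\alpha=\rd z/z$ with $z=\rd t_1/\rd t_0$. Then $\int\alpha=\pm(2g-2)$ is constant and $L_{v_0}\alpha=\rd(v_0(z)/z)$ is exact, so $e(\alpha)=0$. Thus $(2g-2)c=0$, and $c=0$ because $R$ is flat over $\mbZ_p$.
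\end{proof}

\begin{prop}\label{translation}
For every indigenous bundle $(\mcE,\nabla)$ on $X/S$ and every $q\in\Gamma(X,\Omega_{X/S}^{\otimes2})$,
\[
\omega_{\nabla+\zeta^\sharp q}=\omega_\nabla+d\lambda_q .
\]
\end{prop}

\begin{proof}
Working locally on $S$, we may assume that standard charts exist and that $S$ has \'{e}tale coordinates. It suffices to evaluate both sides on coordinate vector fields $v,w$. Then $[v,w]=0$, and hence $[v_i,w_i]=0$.

In \eqref{class}, take $\wt v_i=v_i$ in the given trivialization over $U_i$, and likewise for $w$. These lifts are tangent to $\mcE_B$, so $a(v)\equiv\nabla_{v_{01}}$ modulo $\wt{\mcT}_{\mcE_B/S}$. Also, $b_i(v)=L_{v_i}A_i$ has lower left entry $L_{v_i}\rd t_i=0$. Therefore
\begin{equation}\label{flat}
\zeta^\flat a(v)=v_{01},\qquad\zeta^\flat b_i(v)=0 .
\end{equation}
Replacing $\nabla$ by $\nabla+\zeta^\sharp q$ adds $\zeta^\sharp(q\cdot v_{01})$ to $a(v)$ and, by \eqref{zeta}, adds $\zeta^\sharp(L_{v_i}q)$ to $b_i(v)$. Substitute this into \eqref{omega}. By \eqref{transpose}, \eqref{flat} and $\zeta^\flat\zeta^\sharp=0$, only two new terms survive:
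\[
(\omega_{\nabla+\zeta^\sharp q}-\omega_\nabla)(v,w)=\int\bigl((L_{v_0}q)\cdot w_{01}-(L_{w_1}q)\cdot v_{01}\bigr).
\]
Now $[v_0,w_{01}]=[v_0,w_1]=[w_1,v_{01}]$. By the Leibniz rule, the integrand is therefore equal to $L_{v_0}(q\cdot w_{01})-L_{w_1}(q\cdot v_{01})$. By Lemma \ref{trace} and \eqref{lambda}, its trace is
\[
v(\lambda_q(w))-w(\lambda_q(v))=d\lambda_q(v,w).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The assertion is \'{e}tale local on $\mcN$. Let $S\to\mcN$ be \'{e}tale with $S$ affine, and let $(X,\mcE,\nabla)$ be the pull-back of the universal curve and of $(\mcE_\mcN,\nabla_\mcN)$. By \'{e}taleness, $S$ has a Frobenius lifting $\Phi$ compatible with $\Phi_\mcN$. The construction of $\mbF^*$ commutes with base change, so $(\mcE,\nabla)$ is Frobenius invariant by Theorem \ref{mochizuki}. Proposition \ref{isotropic} gives $\omega_\nabla=0$. Thus $\sigma^*\omega^{\mr{PGL}}=0$. Since $\mcN$ and $\mcS$ have relative dimensions $3g-3$ and $6g-6$, the image of $\sigma$ is Lagrangian.

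Let $\pi:T=T^\vee S\to S$ be the projection, and let $q$ be the tautological quadratic differential on $X\times_ST$. The formal scheme $T$ is again affine and smooth over $\mbZ_p$. The Kodaira--Spencer map of $X\times_ST$ is that of $X$ composed with the differential of $\pi$, so $\lambda_q$ is the Liouville form on $T$. By definition, $\theta|_T$ classifies $(\pi^*\mcE,\pi^*\nabla+\zeta^\sharp q)$. Proposition \ref{translation}, applied over $T$, now yields
\[
\theta^*(\omega^{\mr{PGL}}|_\mcN)|_T=\pi^*\omega_\nabla+d\lambda_q=\omega^{\mr{Liou}}|_T .
\]
This proves the theorem. \qed

\end{document}
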